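\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mean}{\mathrm{mean}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}

\title{The Chernoff--Savage Theorem and Its Limits in Matched Observational Studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a randomized paired experiment, the normal scores test is asymptotically at least as efficient as the test based on the mean, whatever the error density. We determine when a signed rank test keeps such a guarantee in a sensitivity analysis for hidden bias. If bias and sampling error are of the same order, then for each target power and each model in a broad class, exactly one score function never requires a larger effect than the mean. In Rosenbaum's model, it is the quantile function of a truncated normal distribution. For bias of fixed size, we characterize the scores whose design sensitivity is at least that of the mean for all symmetric log-concave errors and all effects. Exponential scores are the boundary case. We then show that no signed rank statistic with monotone scores dominates over all symmetric unimodal errors, even at a single level of bias. We also derive sharp analogues of the Hodges--Lehmann bound.
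\end{abstract}

\section{Introduction}

Rank tests are widely used to analyze matched pairs. In randomized experiments, two theorems justify this choice. The Pitman efficiency of Wilcoxon's test relative to the $t$-test is never below $0.864$ \citep{hl}, and that of the normal scores test is never below one \citep{cs}. These guarantees hold without knowledge of the error density, and they remain a subject of research in design-based inference \citep{gdks}.

An observational study must also withstand hidden bias, and Pitman efficiency can be a poor guide to how well a test does so \citep{r10}. Tests are therefore compared by their design sensitivity \citep{r04}, their Bahadur slope \citep{r15,hck}, or their sensitivity value \citep{zhao}. These criteria are usually evaluated at a few chosen error distributions. Adaptive procedures attain the best design sensitivity in a family of statistics \citep{r12,hp}, but that property does not compare power when sampling error still matters. To our knowledge, the following question has not been answered. \emph{Is there a fixed choice of rank scores that is never worse than the mean in a sensitivity analysis?}

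This paper makes three contributions. First, we show that the answer is yes when bias and sampling error are comparable. Each sensitivity model and target power has exactly one dominating score function, obtained by maximizing entropy. The Chernoff--Savage theorem is the case of zero bias. In Rosenbaum's model, normal scores lose their guarantee as soon as any bias is allowed.

Second, we compare design sensitivities. We give a necessary and sufficient condition for dominance over all symmetric log-concave errors and all effect sizes. We also find the exact worst case for Wilcoxon's statistic: it retains $8/9$ of the robustness of the mean for small effects, and $4/9$ in general.

Third, we show where dominance ends. Fix any positive level of bias and any monotone score function. Some symmetric unimodal error distribution then makes the mean consistent and the rank test inconsistent.

Section 2 gives notation and background. Section 3 treats local bias, and Section 4 treats design sensitivity. Section 5 gives numerical values, and Section 6 concludes. Proofs are in the Appendix.

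\section{Background}

\subsection{Set-Up, Notation, and Assumptions}

Let $Y_1,\dots,Y_n$ be treated-minus-control differences in $n$ pairs, and let $R_i$ be the rank of $|Y_i|$. We consider statistics $T=\sum_i q_i\sgn(Y_i)$. The \emph{mean}, or permutational $t$-statistic, has $q_i=|Y_i|$. A \emph{score} is a nonzero, nonnegative, nondecreasing function $\varphi\in L^2(0,1)$. Its signed rank statistic has
\[
q_i=n\int_{(R_i-1)/n}^{R_i/n}\varphi(u)\,du .
\]
Examples are Wilcoxon scores $u$, normal scores $\Phi^{-1}\{(1+u)/2\}$, and the exponential scores $-\log(1-u)$ of \citet{savage}. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(0,1)$, and $\bar\Phi=1-\Phi$.

Power is evaluated when there is an effect and no bias.

\begin{assumption}[Constant Effect with Symmetric Errors]\label{as}
$Y_i=\tau+\epsilon_i$, where $\tau>0$ and the $\epsilon_i$ are i.i.d.\ with a symmetric density $f$ of finite variance.
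\end{assumption}

Let $\F$ be the class of such densities that are absolutely continuous with finite Fisher information. Let $Q$ be the quantile function of $|\epsilon|$, and for $f\in\F$ put $k_f(u)=-(f'/f)\{Q(u)\}$.

\subsection{Review: Sensitivity Analysis for Matched Pairs}

Under the sharp null hypothesis, and given the $|Y_i|$, the signs are independent and $Y_i>0$ has log odds $2\theta_i$. A sensitivity model confines $\theta$ to a set $\Theta_n$. Rosenbaum's model requires $|\theta_i|\le\frac12\log\Gamma$ \citep{r02}. For $\alpha\le1/2$ and $z_\alpha=\bar\Phi^{-1}(\alpha)$, we reject when
\begin{equation}\label{test}
T\ \ge\ \max_{\theta\in\Theta_n}\sum_i q_i\tanh\theta_i+z_\alpha\Big(\sum_i q_i^2\Big)^{1/2}.
\end{equation}
In the models below, Lindeberg's theorem shows that this test has asymptotic level $\alpha$ whenever $\max_i q_i^2/\sum_i q_i^2\to0$.

In Rosenbaum's model with $\Gamma$ fixed, power tends to one if $\Gamma$ is below the design sensitivity $\widetilde\Gamma$, and to zero if it is above. Let $H$ be the distribution function of $|Y|$, and put $\kappa=(\widetilde\Gamma-1)/(\widetilde\Gamma+1)$. Taking limits in \eqref{test} gives the known formulas \citep{r10,hp}
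\begin{equation}\label{kappa}
\kappa_\varphi=\frac{\E[\varphi\{H(|Y|)\}\sgn Y]}{\int_0^1\varphi},
\qquad
\kappa_\mean=\frac{\tau}{\E|Y|}.
\end{equation}

\subsection{From Pitman Efficiency to Local Sensitivity Models}

Pitman efficiency ignores bias, and design sensitivity ignores sampling error. To retain both, we let the bias shrink at rate $n^{-1/2}$, as in \citet{rieder} and \citet{ak}. Fix $g\ge0$ and a continuous, convex, nondecreasing function $c$ on $[0,g]$ with $c(0)=0$. The \emph{local sensitivity model} $(g,c)$ is
\[
\Theta_n=\Big\{\theta:\ \sqrt n\,|\theta_i|\le g\text{ for all }i,\quad n^{-1}\sum_i c(\sqrt n\,|\theta_i|)\le1\Big\}.
\]
Its population version is the set $\G$ of measurable $\gamma:(0,1)\to[0,g]$ with $\int c(\gamma)\le1$. The worst-case bias of a nonnegative function $q$ is $b(q)=\sup_{\gamma\in\G}\ip{\gamma}{q}$.

\begin{example}[Rosenbaum's Model]
Take $c=0$ and $g=\frac12\sqrt n\log\Gamma$. Then $b(q)=g\int q$.
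\end{example}

\begin{example}[Bounds on Typical Bias]
A linear $c$ bounds the average bias as well as the largest, in the spirit of \citet{fh}. A quadratic $c$ bounds the mean square of the biases.
\end{example}

\section{A Chernoff--Savage Theorem under Hidden Bias}

\subsection{Local Power of a Sensitivity Analysis}

We begin with a standard limit calculation. See \citet{zhao} for a related approximation at fixed alternatives.

\begin{theorem}[Local Power]\label{power}
Let $f\in\F$ and $\tau=h/\sqrt n$. In a local sensitivity model, the power of \eqref{test} converges to
\[
\Phi\Big(\frac{h-b(Q)}{\|Q\|}-z_\alpha\Big)\ \text{ for the mean},
\qquad
\Phi\Big(\frac{h\ip{\varphi}{k_f}-b(\varphi)}{\|\varphi\|}-z_\alpha\Big)\ \text{ for the score }\varphi .
\]
\end{theorem}

Fix a target power $1-\beta\in(\alpha,1)$. Put $z=z_\alpha+z_\beta>0$ and $\rho(q)=b(q)+z\|q\|$. The smallest values of $h$ at which the two tests reach this power are
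\[
h_\mean(f)=\rho(Q),\qquad h_\varphi(f)=\rho(\varphi)/\ip{\varphi}{k_f}.
\]
When $g=0$, the ratio $(h_\mean/h_\varphi)^2$ is the Pitman efficiency.

\subsection{Existence and Uniqueness of the Dominating Score}

\begin{theorem}[Dominance in Local Sensitivity Models]\label{main}
For every local sensitivity model and every $z>0$, there is a score $\psi$ with $\rho(\psi)=1$ that has the following properties.
\begin{enumerate}
\item[(a)] $h_\psi(f)\le h_\mean(f)$ for all $f\in\F$, with equality if and only if $Q$ is proportional to $\psi$.
\item[(b)] Every score $\varphi$ satisfying $h_\varphi(f)\le h_\mean(f)$ for all $f\in\F$ is proportional to $\psi$.
\item[(c)] $\psi$ is the quantile function of $|\epsilon|$ under a density $f_*$ that maximizes entropy over $\{f\in\F:\rho(Q)\le1\}$. For some $\gamma_*\in\G$ attaining $b(\psi)$,
\begin{equation}\label{ode}
k_{f_*}=\gamma_*+z\,\psi/\|\psi\| .
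\end{equation}
\end{enumerate}
\end{theorem}

Theorem \ref{main} explains the role of the normal distribution in the classical result. Without bias, the mean pays only for variance, and the normal distribution maximizes entropy for a given variance. Hidden bias adds a second cost, which changes the maximizer. The scores depend on the sensitivity model and on $z$, but not on the error density.

The final step in the proof of (a) follows \citet{gw}; see also \citet{pain}. The construction of $\psi$ uses a first-order condition familiar from log-optimal investment \citep{ct}.

\subsection{The Dominating Score in Rosenbaum's Model}

\begin{corollary}[Truncated Normal Scores]\label{cor}
In Rosenbaum's model, $\psi$ is proportional to
\[
\psi_a(u)=\bar\Phi^{-1}\{(1-u)\bar\Phi(a)\}-a,
\]
where $a\ge0$ is the unique solution of
\[
\frac{a}{\{1+a^2-a\,\Phi'(a)/\bar\Phi(a)\}^{1/2}}=\frac gz .
\]
\end{corollary}

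At $g=0$ these are the normal scores. As $g\to\infty$, the functions $a\psi_a$ converge to the exponential scores. Distinct values of $a$ give scores that are not proportional. Consequently, when $g>0$, normal scores do not dominate the mean, and no single score dominates it at two different target powers.

\section{Dominance in Design Sensitivity}

We now fix $\Gamma$ in Rosenbaum's model and compare the quantities in \eqref{kappa}.

\subsection{Bounds of Hodges--Lehmann Type}

\begin{theorem}[Worst-Case Relative Robustness]\label{hlthm}
\mbox{}
\begin{enumerate}
\item[(a)] For every score $\varphi$ and every $f\in\F$,
\[
\lim_{\tau\downarrow0}\frac{\kappa_\varphi}{\kappa_\mean}
=\frac{\E|\epsilon|\,\ip{\varphi}{k_f}}{\int\varphi}.
\]
\item[(b)] If $\varphi$ is continuously differentiable on $[0,1)$ and $\varphi(0)=0$, the infimum of this limit over $\F$ is
\[
\Big(\int_0^1\sqrt{(1-u)\varphi'(u)}\,du\Big)^2\Big/\int_0^1\varphi .
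\]
It equals $8/9$ for Wilcoxon scores. It is at most one, with equality only for multiples of the exponential scores.
\item[(c)] For Wilcoxon scores, $\kappa_\varphi\ge\frac49\kappa_\mean$ for every $f$ and $\tau$ in Assumption \ref{as}. The constant $4/9$ is sharp.
\end{enumerate}
\end{theorem}

The limit in (a) is also the limit of $\log\widetilde\Gamma_\varphi/\log\widetilde\Gamma_\mean$. The constants in (b) and (c) differ because (c) allows the density to vary on the scale of the effect.

\subsection{Log-Concave Errors}

For log-concave errors, the guarantee of the exponential scores extends to effects of every size.

\begin{theorem}[Dominance over Log-Concave Errors]\label{lc}
A score $\varphi$ satisfies $\widetilde\Gamma_\varphi\ge\widetilde\Gamma_\mean$ for every symmetric log-concave $f$ and every $\tau>0$ if and only if
\begin{equation}\label{lorenz}
\int_{1-v}^1\varphi\ \ge\ v(1-\log v)\int_0^1\varphi\qquad\text{for all }v\in(0,1).
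\end{equation}
Exponential scores satisfy \eqref{lorenz} with equality.
\end{theorem}

Condition \eqref{lorenz} says that the largest differences must receive at least the share of weight that exponential scores give them. Letting $v\downarrow0$ shows that it fails for every bounded score and for normal scores.

\subsection{Unimodal Errors}

Theorem \ref{main} places no shape restriction on the errors. One might therefore hope to go well beyond log-concavity at fixed $\Gamma$ by tuning the score to $\Gamma$. Our last result shows that even unimodal errors are too large a class.

\begin{theorem}[No Dominance at a Fixed Level of Bias]\label{no}
For every $\Gamma>1$ and every score $\varphi$, there are a bounded symmetric unimodal density $f$ of finite variance and an effect $\tau>0$ such that
\[
\widetilde\Gamma_\varphi<\Gamma<\widetilde\Gamma_\mean .
\]
\end{theorem}

The proof perturbs the staircase density known from differential privacy \citep{gv}. At that density all the statistics have design sensitivity exactly $\Gamma$. First-order perturbations constrain the score, and an alternating second-order perturbation defeats every score that meets the constraints.

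\paragraph{Remark.} Theorem \ref{no} concerns a single linear statistic. The uniform sign test of \citet{hp} has design sensitivity $\sup_{y>0}\Pr(Y>y)/\Pr(Y<-y)$. Integrating the numerator and the denominator over $y$ shows that this is at least $\widetilde\Gamma_\mean$. Adaptation thus achieves something that no fixed score can.

\section{Numerical Illustration}

Consider $400$ pairs, $\Gamma=1.2$, level $0.05$, and target power $0.8$. Then $g\approx1.82$ and $z\approx2.49$, and Corollary \ref{cor} gives $a\approx0.585$. The test $\psi_a$ is no harder to compute than the normal scores test.

Table \ref{tab} evaluates Theorem \ref{hlthm}(a) and (b). Normal scores fall below the mean already for logistic errors, although their worst loss is small. Wilcoxon scores are close to their worst case under normal errors.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Scores & Normal errors & Logistic errors & Laplace errors & Infimum over $\F$\\
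\midrule
Wilcoxon & $2\sqrt2/\pi\approx0.90$ & $\frac43\log2\approx0.92$ & $1$ & $8/9$\\
Normal & $1$ & $\sqrt2\log2\approx0.98$ & $1$ & $\approx0.976$\\
Exponential & $\approx1.11$ & $\frac32\log2\approx1.04$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\caption{The limit of $\kappa_\varphi/\kappa_\mean$ as $\tau\downarrow0$. Entries without a closed form are numerical integrals.}\label{tab}
\end{table}

\section{Conclusion}

Whether a signed rank statistic can dominate the mean depends on the size of the hidden bias. For local bias, each model and target power has a unique dominating score. For fixed bias, dominance over log-concave errors is characterized by \eqref{lorenz}, and dominance over unimodal errors is impossible.

These results assume constant effects and symmetric errors, and their limits are taken at a fixed error density. We have not determined the smallest loss that a fixed score must incur in the setting of Theorem \ref{no}. That question, and the extension to matched sets with several controls, remain open.

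\begin{thebibliography}{99}
\bibitem[Armstrong and Koles\'ar(2021)]{ak} Armstrong, T. B. and M. Koles\'ar (2021). Sensitivity analysis using approximate moment condition models. \emph{Quant. Econ.} 12, 77--108.
\bibitem[Barlow and Proschan(1975)]{bp} Barlow, R. E. and F. Proschan (1975). \emph{Statistical Theory of Reliability and Life Testing}. Holt, Rinehart and Winston.
\bibitem[Chernoff and Savage(1958)]{cs} Chernoff, H. and I. R. Savage (1958). Asymptotic normality and efficiency of certain nonparametric test statistics. \emph{Ann. Math. Statist.} 29, 972--994.
\bibitem[Cover and Thomas(2006)]{ct} Cover, T. M. and J. A. Thomas (2006). \emph{Elements of Information Theory}, 2nd ed. Wiley.
\bibitem[Fogarty and Hasegawa(2019)]{fh} Fogarty, C. B. and R. B. Hasegawa (2019). Extended sensitivity analysis for heterogeneous unmeasured confounding with an application to sibling studies of returns to education. \emph{Ann. Appl. Stat.} 13, 767--796.
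\bibitem[Gastwirth and Wolff(1968)]{gw} Gastwirth, J. L. and S. S. Wolff (1968). An elementary method for obtaining lower bounds on the asymptotic power of rank tests. \emph{Ann. Math. Statist.} 39, 2128--2130.
\bibitem[Geng and Viswanath(2016)]{gv} Geng, Q. and P. Viswanath (2016). The optimal noise-adding mechanism in differential privacy. \emph{IEEE Trans. Inform. Theory} 62, 925--951.
\bibitem[Ghosh et~al.(2021)]{gdks} Ghosh, A., N. Deb, B. Karmakar, and B. Sen (2021). Robustness and efficiency of Rosenbaum's rank-based estimator in randomized trials: A design-based perspective. arXiv:2111.15524.
\bibitem[Heng et~al.(2024)]{hck} Heng, S., E. K. Chiu, and H. Kang (2024). Towards robust matched observational studies with general treatment types: Consistency, efficiency, and adaptivity. arXiv:2403.14152.
\bibitem[Hodges and Lehmann(1956)]{hl} Hodges, J. L. and E. L. Lehmann (1956). The efficiency of some nonparametric competitors of the $t$-test. \emph{Ann. Math. Statist.} 27, 324--335.
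\bibitem[Howard and Pimentel(2021)]{hp} Howard, S. R. and S. D. Pimentel (2021). The uniform general signed rank test and its design sensitivity. \emph{Biometrika} 108, 381--396.
\bibitem[Paindaveine(2004)]{pain} Paindaveine, D. (2004). A unified and elementary proof of serial and nonserial, univariate and multivariate, Chernoff--Savage results. \emph{Stat. Methodol.} 1, 81--91.
\bibitem[Rieder(1981)]{rieder} Rieder, H. (1981). Robustness of one- and two-sample rank tests against gross errors. \emph{Ann. Statist.} 9, 245--265.
\bibitem[Rosenbaum(2002)]{r02} Rosenbaum, P. R. (2002). \emph{Observational Studies}, 2nd ed. Springer.
\bibitem[Rosenbaum(2004)]{r04} Rosenbaum, P. R. (2004). Design sensitivity in observational studies. \emph{Biometrika} 91, 153--164.
\bibitem[Rosenbaum(2010)]{r10} Rosenbaum, P. R. (2010). Design sensitivity and efficiency in observational studies. \emph{J. Amer. Statist. Assoc.} 105, 692--702.
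\bibitem[Rosenbaum(2012)]{r12} Rosenbaum, P. R. (2012). An exact adaptive test with superior design sensitivity in an observational study of treatments for ovarian cancer. \emph{Ann. Appl. Stat.} 6, 83--105.
\bibitem[Rosenbaum(2015)]{r15} Rosenbaum, P. R. (2015). Bahadur efficiency of sensitivity analyses in observational studies. \emph{J. Amer. Statist. Assoc.} 110, 205--217.
\bibitem[Savage(1956)]{savage} Savage, I. R. (1956). Contributions to the theory of rank order statistics: The two-sample case. \emph{Ann. Math. Statist.} 27, 590--615.
\bibitem[van~der Vaart(1998)]{vdv} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\bibitem[Zhao(2019)]{zhao} Zhao, Q. (2019). On sensitivity value of pair-matched observational studies. \emph{J. Amer. Statist. Assoc.} 114, 713--722.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Preliminaries}\label{prelim}

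For $f\in\F$, put $D(u)=2f\{Q(u)\}$. Then $D>0$ almost everywhere. A change of variables gives
\begin{equation}\label{dq}
D(u)=\int_u^1k_f,
\qquad
Q(u)-\int_0^u\frac1D=\operatorname{Leb}\{0<y<Q(u):f(y)=0\}\ge0 .
\end{equation}
By Fubini's theorem, $\ip{\varphi}{k_f}=\int D\varphi'$ for any locally absolutely continuous score with $\varphi(0)=0$.

We also need the converse construction. Let $D$ be absolutely continuous on $[0,1]$ and positive on $[0,1)$, with $D(1)=0$ and $D'\in L^2$. Suppose that $Q(u)=\int_0^u1/D$ lies in $L^2$. Define a symmetric density by $2f\{Q(u)\}=D(u)$, with $f=0$ beyond the range of $Q$. It vanishes at the ends of its support, and $2f'\{Q(u)\}=D'(u)D(u)$ almost everywhere. Hence $f\in\F$, the quantile function of $|\epsilon|$ is $Q$, and $k_f=-D'$.

\subsection{Theorem \ref{power} (Local Power)}

\begin{proof}
We use the fact that the empirical quantile function of an i.i.d.\ sample with finite variance converges almost surely in $L^2$ to its population version.

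Let $\bar q_n$ be the step function whose value on $((i-1)/n,i/n)$ is the $i$th smallest of $q_1,\dots,q_n$. For the mean, $\bar q_n\to Q$ in $L^2$, because the shift moves each order statistic by at most $h/\sqrt n$. For a rank statistic, $\bar q_n\to\varphi$ in $L^2$. Call the limit $q$ in either case.

By Jensen's inequality, averaging $\gamma\in\G$ over each of the $n$ intervals keeps it in $\G$. The supremum defining $b(\bar q_n)$ can therefore be taken over step functions. Since $|\tanh x-x|\le|x|^3/3$,
\[
n^{-1/2}\max_{\theta\in\Theta_n}\sum_iq_i\tanh\theta_i=b(\bar q_n)+O(\|\bar q_n\|/n).
\]
The functional $b$ is $g$-Lipschitz on $L^2$. Thus the critical value in \eqref{test}, divided by $\sqrt n$, converges to $b(q)+z_\alpha\|q\|$.

For the mean, $T/\sqrt n$ converges in law to $N(h,\|Q\|^2)$. For a rank statistic, first take $\tau=0$, and put $U_i=H(|\epsilon_i|)$. The numbers $q_i$ and $\varphi(U_i)$ are in the same order, so the opening fact gives $n^{-1}\sum_i\{q_i-\varphi(U_i)\}^2\to0$. The signs are independent of the absolute values. Hence
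\[
T/\sqrt n=n^{-1/2}\sum_i\varphi(U_i)\sgn\epsilon_i+o_p(1).
\]
A location family with finite Fisher information is locally asymptotically normal, here with score $k_f(U_i)\sgn\epsilon_i$. Le Cam's third lemma \citep[Chapters 6--7]{vdv} gives the limit $N(h\ip{\varphi}{k_f},\|\varphi\|^2)$ under $\tau=h/\sqrt n$. Slutsky's lemma completes the proof.
\end{proof}

\subsection{Theorem \ref{main} (Dominance in Local Sensitivity Models)}

\begin{proof}
\emph{Construction.} Let $\K=\{\gamma+z\xi:\gamma\in\G,\ \xi\ge0,\ \|\xi\|\le1\}$. This set is convex and weakly compact in $L^2$, since it is the sum of two closed bounded convex sets. For $q\ge0$ we have $\rho(q)=\sup_{k\in\K}\ip{k}{q}$.

For $k\in\K$, put $K(u)=\int_u^1k$ and $\Lambda(k)=\int_0^1\log K$. We have $K\le g+z$, and weak convergence of $k$ implies pointwise convergence of $K$. By Fatou's lemma, $\Lambda$ is weakly upper semicontinuous. It is finite at the constant function $z$. It therefore has a maximizer $k_*=\gamma_*+z\xi_*$, and the nonincreasing function $K_*$ is positive on $[0,1)$.

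For $k\in\K$ and $0<t\le1/2$, maximality gives
\[
0\ge\frac{\Lambda\{(1-t)k_*+tk\}-\Lambda(k_*)}{t}
=\int_0^1\frac{\log\{1+t(K/K_*-1)\}}{t}.
\]
The integrand is at least $-2\log2$. Letting $t\downarrow0$ and applying Fatou's lemma, we obtain $\int K/K_*\le1$.

Define $\psi(u)=\int_0^u1/K_*$. By Tonelli's theorem, $\ip{k}{\psi}=\int K/K_*\le1$ for all $k\in\K$, with equality at $k_*$. Taking $k=z\xi$ shows that $\psi\in L^2$. Thus $\psi$ is a score, and $\rho(\psi)=\ip{k_*}{\psi}=1$. Section \ref{prelim}, applied with $D=K_*$, yields $f_*\in\F$ with $Q=\psi$ and $k_{f_*}=k_*$.

\emph{Part (a).} For any $f\in\F$, equation \eqref{dq} and Tonelli's theorem give
\begin{equation}\label{chain}
\rho(Q)\ge\ip{k_*}{Q}\ge\int K_*/D .
\end{equation}
Also $\ip{\psi}{k_f}=\int D/K_*$. By the Cauchy--Schwarz inequality,
\[
\frac{h_\mean(f)}{h_\psi(f)}\ge\int\frac{K_*}{D}\int\frac{D}{K_*}\ge1 .
\]
Equality forces $D$ to be proportional to $K_*$. It also forces the nondecreasing difference in \eqref{dq} to be orthogonal to $k_*$. That difference then vanishes, because $K_*>0$ on $[0,1)$. Hence $Q$ is proportional to $\psi$. Conversely, $h_\mean(f_*)=h_\psi(f_*)=1$, and the ratio does not change when $f$ is rescaled.

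\emph{Part (b).} If $h_\varphi(f_*)\le h_\mean(f_*)=1$, then
\[
b(\varphi)+z\|\varphi\|\le\ip{\gamma_*}{\varphi}+z\ip{\xi_*}{\varphi}.
\]
Each term on the right is at most the corresponding term on the left. Therefore $\ip{\gamma_*}{\varphi}=b(\varphi)$ and $\xi_*=\varphi/\|\varphi\|$. The same argument applies to $\psi$. This proves both (b) and \eqref{ode}.

\emph{Part (c).} The entropy of $f$ is $\log2-\int\log D$. Jensen's inequality and \eqref{chain} give
\[
-\int\log D\le\log\int\frac{K_*}{D}-\int\log K_*\le\log\rho(Q)-\int\log K_*,
\]
with equality at $f_*$.
\end{proof}

\subsection{Corollary \ref{cor} (Truncated Normal Scores)}

\begin{proof}
Since $\psi>0$ on $(0,1)$, we have $\gamma_*=g$. Equation \eqref{ode} becomes $-f_*'(y)/f_*(y)=g+zy/\|\psi\|$ on the positive part of the support. A solution cannot vanish at a finite point, so the support is the whole line and
\[
f_*(y)\propto\exp\{-g|y|-zy^2/(2\|\psi\|)\}.
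\]
The function $\psi_a$ is the quantile function of the density proportional to $e^{-ax-x^2/2}$ on $x>0$. Thus $\psi=\lambda\psi_a$, with $\lambda^2=\|\psi\|/z$ and $a=g\lambda$. It follows that $\lambda=\|\psi_a\|/z$ and $a/\|\psi_a\|=g/z$.

Direct integration gives $\|\psi_a\|^2=1+a^2-a\Phi'(a)/\bar\Phi(a)$. These densities decrease in likelihood ratio order as $a$ grows. Hence $a/\|\psi_a\|$ is strictly increasing, and the solution is unique.
\end{proof}

\subsection{Theorem \ref{hlthm} (Worst-Case Relative Robustness)}

For the next two proofs, define
\begin{equation}\label{mdef}
m_\tau(u)=\frac{f(y-\tau)-f(y+\tau)}{f(y-\tau)+f(y+\tau)}\quad\text{at }y=H^{-1}(u).
\end{equation}
This is the conditional mean of $\sgn Y$ given $H(|Y|)=u$. Therefore $\kappa_\varphi=\ip{\varphi}{m_\tau}/\int\varphi$.

\begin{proof}
\emph{Part (a).} If $\mathcal I$ is the Fisher information of $f$, then
\[
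\|m_\tau\|^2\le2\int\big\{\sqrt{f(y-\tau)}-\sqrt{f(y+\tau)}\big\}^2dy\le2\tau^2\mathcal I .
\]
Also $\int_u^1m_\tau=\Pr\{|\epsilon-H^{-1}(u)|<\tau\}$, and $|H^{-1}(u)-Q(u)|\le\tau$. Since $f$ is continuous, $\tau^{-1}\int_u^1m_\tau\to D(u)=\int_u^1k_f$ for each $u$. Together these facts show that $m_\tau/\tau\to k_f$ weakly in $L^2$. Finally, $\kappa_\mean/\tau\to1/\E|\epsilon|$.

\emph{Part (b).} By \eqref{dq}, $\E|\epsilon|=\int Q\ge\int(1-u)/D$. The Cauchy--Schwarz inequality gives
\[
\E|\epsilon|\,\ip{\varphi}{k_f}\ge\int\frac{1-u}{D}\int D\varphi'\ge C^2,
\qquad C=\int\sqrt{(1-u)\varphi'} .
\]
For sharpness, fix small $\eta,\delta>0$. On $[0,1-\delta]$, approximate $\{(1-u)/(\varphi'+\eta)\}^{1/2}$ uniformly by a positive Lipschitz function $D$. Join it linearly, over an arbitrarily short interval, to $1-u$, and set $D=1-u$ thereafter. By Section \ref{prelim}, this defines a member of $\F$. Up to arbitrarily small errors,
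\[
\E|\epsilon|\le\int\sqrt{(1-u)(\varphi'+\eta)}+\delta,
\qquad
\int D\varphi'\le C+\int_{1-\delta}^1(1-u)\varphi' .
\]
Since $\int(1-u)\varphi'=\int\varphi<\infty$, both bounds tend to $C$ as $\eta,\delta\downarrow0$.

The Cauchy--Schwarz inequality also gives $C^2\le\int\varphi$, with equality exactly when $(1-u)\varphi'$ is constant. For $\varphi(u)=u$, the infimum is $(2/3)^2/(1/2)=8/9$.

\emph{Part (c).} For Wilcoxon scores, $\kappa_\varphi=\E\sgn(Y_1+Y_2)=\Pr(|\epsilon_1-\epsilon_2|<2\tau)$. Let $r$ be the density of $X=\epsilon+U$, where $U$ is an independent uniform variable on $(-\tau,\tau)$. Then
\[
\kappa_\varphi\ge\E\Big(1-\frac{|\epsilon_1-\epsilon_2|}{2\tau}\Big)_+=2\tau\int r^2 .
\]
For any $s>0$,
\[
s-\E|X|\le\int r(x)(s-|x|)_+\,dx\le\Big(\frac{2s^3}{3}\int r^2\Big)^{1/2}.
\]
Taking $s=3\E|X|$ gives $\int r^2\ge2/(9\E|X|)$. By convexity and symmetry, $\E|X|\le\E|\epsilon+\tau|$. This proves the bound.

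For sharpness, fix $\eta\in(0,1)$. Place masses proportional to $(1-|x|)_+$ at the multiples $x$ of $(2+\eta)\tau$, and spread each uniformly over a centered interval of length $\eta\tau/2$. Two errors are then within $2\tau$ of each other exactly when they lie in the same interval. As $\tau\downarrow0$, Riemann sums give $\kappa_\varphi/\tau\to\frac23(2+\eta)$ and $\kappa_\mean/\tau\to3$. Now let $\eta\downarrow0$.
\end{proof}

\subsection{Theorem \ref{lc} (Dominance over Log-Concave Errors)}

Put $S(y)=\Pr(|Y|>y)$. The main step is to show that $|Y|$ is ``new better than used in expectation,'' in the terminology of \citet{bp}. Its hazard rate need not be monotone, as uniform errors show, so we argue directly.

\begin{lemma}[Mean Residual Life of the Absolute Difference]\label{nbue}
If $f$ is symmetric and log-concave, then $\int_y^\infty S\le S(y)\,\E|Y|$ for all $y\ge0$.
\end{lemma}

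\begin{proof}
Let $F$ be the distribution function of $\epsilon$, and put $J(x)=\int_{-\infty}^xF$. Integration preserves log-concavity, so $F$ and $J$ are log-concave. Thus $f/F$ is nonincreasing, $J/F$ is nondecreasing, and $fJ\le F^2$. By symmetry,
\[
S(y)=F(\tau-y)+F(-\tau-y),
\qquad
\int_y^\infty S=J(\tau-y)+J(-\tau-y).
\]
For $y\ge\tau$ both arguments are nonpositive. The claim then follows from $J(0)/F(0)=\E|\epsilon|\le\E|Y|$.

On $[0,\tau]$ we show that $S(y)^{-1}\int_y^\infty S$, which starts at $\E|Y|$, is nonincreasing. Put $x_1=-\tau-y$ and $x_2=y-\tau$, so that $x_1<x_2<0$. Write $f_i,F_i,J_i$ for the values at $x_i$. Then
\[
S=1-F_2+F_1,\qquad -S'=f_1+f_2,\qquad \int_y^\infty S=|x_2|+J_1+J_2 .
\]
It suffices to prove, for almost every $y$, that
\begin{equation}\label{goal}
(f_1+f_2)(|x_2|+J_1+J_2)\le(1-F_2+F_1)^2 .
\end{equation}
Because $f$ is nondecreasing on $(-\infty,0]$, we have $(f_1+f_2)|x_2|\le1-2F_2$. We claim that
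\begin{equation}\label{claim}
(f_1+f_2)(J_1+J_2)\le(F_1+F_2)^2 .
\end{equation}
If $x_1$ is outside the support, this is $f_2J_2\le F_2^2$. Otherwise we may assume that $x_1$ is an interior point. Then $J_1\le F_1^2/f_1$ and $1\le f_2/f_1\le F_2/F_1$.

The function $f\circ F^{-1}$ is concave, since its derivative is $(\log f)'\circ F^{-1}$. On $[F_1,F_2]$ it therefore lies above its chord $\ell$. This chord has nonnegative slope and nonnegative intercept, so $u/\ell(u)$ is concave. By Jensen's inequality,
\[
J_2-J_1=\int_{F_1}^{F_2}\frac{u\,du}{f\{F^{-1}(u)\}}
\le\int_{F_1}^{F_2}\frac{u\,du}{\ell(u)}
\le\frac{F_2^2-F_1^2}{f_1+f_2}.
\]
The left side of \eqref{claim} is thus at most $2F_1^2(1+F_2/F_1)+F_2^2-F_1^2=(F_1+F_2)^2$. Finally,
\[
(1-F_2+F_1)^2-(F_1+F_2)^2=(1+2F_1)(1-2F_2)\ge1-2F_2,
\]
which gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lc}]
\emph{Sufficiency.} By log-concavity, the function $m_\tau$ in \eqref{mdef} is nondecreasing. So is $M(y)=\E(\sgn Y\mid|Y|>y)$. Write $m_\tau$ as a constant plus a mixture of indicators of upper intervals. Condition \eqref{lorenz} then gives
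\[
\kappa_\varphi\ge\int_0^1\{-\log(1-u)\}\,m_\tau(u)\,du
=\int_0^1\frac{1}{1-u}\Big(\int_u^1m_\tau\Big)du=\E M(|Y|).
\]
On the other hand, $\E Y=\int_0^\infty\{\Pr(Y>y)-\Pr(Y<-y)\}\,dy$, so
\[
\kappa_\mean=\int_0^\infty M(y)\,\frac{S(y)}{\E|Y|}\,dy .
\]
By Lemma \ref{nbue}, the distribution with density $S/\E|Y|$ is stochastically no larger than that of $|Y|$. Since $M$ is nondecreasing, $\kappa_\mean\le\E M(|Y|)\le\kappa_\varphi$.

\emph{Necessity.} Fix $v\in(0,1)$ and $t>0$. Apply Section \ref{prelim} with $D(u)=1-u+t\min(1-u,v)$. Then $k_f=1+t\,\mathbf 1\{u>1-v\}$ is positive and nondecreasing, so $f$ is log-concave. Moreover,
\[
\ip{\varphi}{k_f}=\int_0^1\varphi+t\int_{1-v}^1\varphi,
\qquad
\E|\epsilon|=\int\frac{1-u}{D}=1-tv(1-\log v)+O(t^2).
\]
If $\varphi$ dominates the mean, Theorem \ref{hlthm}(a) shows that the product of these two quantities is at least $\int\varphi$. Letting $t\downarrow0$ gives \eqref{lorenz}.
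\end{proof}

\subsection{Theorem \ref{no} (No Dominance at a Fixed Level of Bias)}

\begin{proof}
Take $\tau=1/2$. The density $p$ of $Y$ then satisfies $p(-y)=p(y+1)$. For $y>0$, put $Lp(y)=p(y)-\Gamma p(y+1)$ and $S(y)=\Pr(|Y|>y)$. Define
\[
\Delta(p)=\int_0^\infty y\,Lp(y)\,dy,
\qquad
\Delta_\varphi(p)=\int_0^\infty\varphi\{1-S(y)\}\,Lp(y)\,dy .
\]
By \eqref{kappa}, these have the signs of $\widetilde\Gamma_\mean-\Gamma$ and $\widetilde\Gamma_\varphi-\Gamma$. If the theorem fails, then
\begin{equation}\label{hyp}
\Delta(p)>0\ \Longrightarrow\ \Delta_\varphi(p)\ge0
\end{equation}
for every bounded unimodal $p$ of finite variance that is symmetric about $1/2$.

\emph{Step 1: the staircase.} For $a\ge0$, let $\chi_a$ be the indicator of $(-a,1+a)$. Let $p_0$ be the density, symmetric about $1/2$, that is proportional to $\Gamma^{-j}$ on $(j,j+1)$ for $j=0,1,\dots$. It is a combination of $\chi_0,\chi_1,\dots$ with strictly positive coefficients, and $Lp_0=0$. The corresponding function $S_0$ is linear between integers, with $S_0(j)=\Gamma^{-j}$. Put $s(y)=\varphi\{1-S_0(y)\}$ and $W(a)=\int_0^as$. The function $W$ is convex.

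\emph{Step 2: first-order constraints.} Call $\eta$ \emph{admissible} if it is a finite linear combination of the $\chi_a$ whose coefficients are nonnegative at non-integer $a$. For small $t>0$, the density $p_t\propto p_0+t\eta$ is unimodal, and $Lp_t$ is a positive multiple of $L\eta$. This function has compact support. Dominated convergence gives
\[
\frac{\Delta(p_t)}{t}\to\ell(\eta):=\int_0^\infty y\,L\eta,
\qquad
\frac{\Delta_\varphi(p_t)}{t}\to\ell_s(\eta):=\int_0^\infty s\,L\eta .
\]
By \eqref{hyp}, $\ell(\eta)>0$ implies $\ell_s(\eta)\ge0$.

We have $\ell(\chi_0)=1/2$, and adding any real multiple of $\chi_0$ preserves admissibility. Apply the implication to $\eta-\{2\ell(\eta)-\delta\}\chi_0$ and let $\delta\downarrow0$. With $\lambda=2\ell_s(\chi_0)$, this gives $\ell_s(\eta)\ge\lambda\ell(\eta)$ for every admissible $\eta$.

Now $\ell_s(\chi_a)=W(a+1)-\Gamma W(a)$, and $\ell(\chi_a)$ is given by the same formula with $a^2/2$ in place of $W(a)$. Hence $V(a)=W(a)-\lambda a^2/2$ satisfies
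\[
V(a+1)\ge\Gamma V(a)\qquad\text{for all }a\ge0 .
\]
Equality holds at integers, because $-\chi_j$ is also admissible. Since $V(0)=0$, it follows that $V(j)=0$ for all integers $j\ge0$. As $\varphi$ is nonzero, $\lambda>0$, and we rescale $\varphi$ so that $\lambda=1$.

Convexity of $W$ now gives $V\le1/8$. A positive value of $V$ would grow geometrically under unit shifts, so $V\le0$ everywhere. Each integer $j\ge1$ is thus a maximum of $V$, which implies $s(j+)\le j\le s(j-)$. Since $s$ is nondecreasing, we conclude that
\begin{equation}\label{forced}
s\text{ is continuous at }j,\qquad s(j)=j,\qquad\int_j^{j+1}s=j+\tfrac12\qquad(j\ge1).
\end{equation}

\emph{Step 3: the second-order expansion.} Let $(e_j)$ be a finitely supported sequence with $e_j=0$ for $j\le2$ and $\sum_je_j=0$. Let $\eta$ be symmetric about $1/2$ and equal to $e_j-e_{j+1}$ on $(j,j+1)$ for $j\ge0$. Then $\eta$ is admissible and has integral zero. Put $p_t=p_0+t\eta$, and define
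\[
d_j=e_j-(1+\Gamma)e_{j+1}+\Gamma e_{j+2},\qquad w_j=e_j+e_{j+1}.
\]
On $(j,j+1)$ we have $Lp_t=td_j$, and $d_0=0$. The function $S_t$ is linear between integers, with $S_t(j)=\Gamma^{-j}+tw_j$. First,
\[
\Delta(p_t)=t\sum_jd_j\big(j+\tfrac12\big)=t(1-\Gamma)\sum_je_j=0 .
\]
Next, $\int_j^{j+1}\varphi(1-S_t)$ is the average of $x\mapsto\varphi(1-x)$ over the interval $(S_t(j+1),S_t(j))$. For $j\ge1$, \eqref{forced} makes this average differentiable at $t=0$, with derivative
\[
\frac{jw_j-(j+1)w_{j+1}-(j+\frac12)(w_j-w_{j+1})}{\Gamma^{-j}-\Gamma^{-j-1}}
=-\frac{\Gamma^j(w_j+w_{j+1})}{2(1-\Gamma^{-1})}.
\]
Therefore
\[
\Delta_\varphi(p_t)=-\frac{t^2B}{2(1-\Gamma^{-1})}+o(t^2),
\qquad
B=\sum_j\Gamma^jd_j(e_j+2e_{j+1}+e_{j+2}).
\]

\emph{Step 4: an alternating perturbation.} Put $r=\Gamma^{-1/2}$. Take $e_j=(-r)^j$ for $4\le j\le N$ and $e_3=-\sum_{j=4}^Ne_j$, with all other entries zero. For $4\le j\le N-2$, the $j$th term of $B$ equals
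\[
\{2+(1+\Gamma)r\}(1-r)^2>0 .
\]
The remaining nonzero terms have $j\in\{1,2,3,N-1,N\}$ and are bounded uniformly in $N$. Hence $B>0$ for large $N$.

Fix such an $N$, and then a small $t>0$ with $\Delta_\varphi(p_t)<0=\Delta(p_t)$. Add a small positive multiple of $\chi_0$ to $p_t$ and renormalize. This makes $\Delta$ positive, while $\Delta_\varphi$ stays negative by dominated convergence. The resulting density is bounded, symmetric and unimodal, with exponential tails. This contradicts \eqref{hyp}.
\end{proof}

\end{document}
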